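\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bg}{\mathbf g}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\x}{\mathsf x}
\newcommand{\ee}{\mathsf e}
\newcommand{\dd}{\,\mathrm d}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Assumption}

\begin{document}

\title[Heavy-tailed conjugate kernel matrices with general activations]{Global law and fluctuations of heavy-tailed conjugate kernel random matrices with general activations}
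\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conjugate kernel matrices, heavy-tailed weights, recursive distributional equation, linear eigenvalue statistics}

\begin{abstract}
We determine the limiting spectral distribution of \(YY^\top\), where \(Y=f(WX)/\sqrt m\) and \(W\) is any array of i.i.d.\ weights whose row sums converge in law. No symmetry is needed, the inputs need at most two moments when \(f\) is bounded, and \(f\) may be discontinuous or unbounded. The limit is the free multiplicative convolution of a Marchenko--Pastur law with a measure characterized by an operator-valued fixed point equation. For sparse weights, and for stable weights with Gaussian inputs, we find exactly which Borel functions \(f\) admit a global law. We also characterize when the limit has unbounded support, and prove a central limit theorem for linear statistics at the scale of sums of independent variables. This settles two conjectures of Guionnet and Piccolo.
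\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjugate kernel of a two-layer neural network with weights \(W\), data \(X\) and activation \(f\) is the Gram matrix of the features \(f(WX)\). For light-tailed weights its limiting spectrum has been known since the work of Pennington and Worah~\cite{PW} and of Benigni and P\'ech\'e~\cite{BP}. Heavy-tailed and sparse weights behave differently, because two neurons with a large weight on the same input coordinate stay correlated in the limit. Guionnet and Piccolo~\cite{GP} computed the limiting moments in this regime for symmetric entries and for odd smooth activations all of whose derivatives are integrable. Under a further restriction on the entries they deduced a global law. They left open a closed description of the limit and the case of unbounded activations. They also conjectured that the limit is not compactly supported and that the fluctuations have the scaling of the classical central limit theorem.

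In this paper we prove the global law without those restrictions, identify the limit, and answer both conjectures. The activations covered include \(\tanh\), \(\arctan\), the sign function and ReLU.

\subsection{Model and main results}

Let \(W\in\R^{p\times n}\) and \(X\in\R^{n\times m}\) be independent, with i.i.d.\ entries of laws \(\nu_w\) and \(\nu_x\). For a Borel function \(f\), applied entrywise, put
\[
Y=\frac1{\sqrt m}f(WX),\qquad M=YY^\top,\qquad \hat\mu_M=\frac1p\sum_{i=1}^p\delta_{\lambda_i(M)}.
\]
Let \(\x_1,\x_2,\dots\) be i.i.d.\ with law \(\nu_x\) and independent of the weights. Then \(S_n=\sum_{k\le n}W_{1k}\x_k\) is distributed as an entry of \(WX\).

\begin{hyp}[Distributions \(\nu_w\) and \(\nu_x\)]\label{h1}
\leavevmode
\begin{enumerate}
\item[(a)] The law \(\nu_w\) may depend on \(n\), and \(\sum_{k\le n}W_{1k}\) converges in distribution. We write \(a\ge0\) for the Gaussian variance and \(\Pi\) for the L\'evy measure of the infinitely divisible limit.
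\item[(b)] The law \(\nu_x\) is fixed and is not a point mass. Either it has finite variance, or \(a=0\) and
\begin{equation}\label{eq:negl}
\lim_{K\to\infty}\limsup_{n\to\infty}\E\Big[1\wedge\Big|\sum_{k\le n}W_{1k}\x_k\one_{\{|\x_k|>K\}}\Big|\Big]=0 .
\end{equation}
\end{enumerate}
\end{hyp}

There are two main examples. \emph{L\'evy weights} are \(W_{ik}=n^{-1/\alpha}A_{ik}\), with \(A_{ik}\) symmetric \(\alpha\)-stable and \(0<\alpha<2\). Here \(S_n\) has the law of \((n^{-1}\sum_k|\x_k|^\alpha)^{1/\alpha}A_{11}\). Thus \eqref{eq:negl} amounts to \(\E|\x_1|^\alpha<\infty\), without which \(|S_n|\) diverges in probability. \emph{Sparse weights} are \(W_{ik}=B_{ik}A_{ik}\), where \(B_{ik}\) is Bernoulli\((d/n)\), \(d>0\), and \(A_{ik}\) is independent of it with an arbitrary fixed law. For these, \eqref{eq:negl} holds for every \(\nu_x\).

Realize the limit in (a) as the value \(L\) at time \(1\) of a L\'evy process. Let \(\xi_1,\xi_2,\dots\) be its jumps on \([0,1]\), listed by decreasing modulus and padded with zeros, and put \(\omega=(L,(\xi_j))\). Let \(Z\) be standard normal, with \(\omega\), \((\x_j)\), \(Z\) independent. If \(\nu_x\) has mean \(m_x\) and finite variance \(\sigma_x^2\), define
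\begin{equation}\label{eq:S}
S=m_xL+\sum_{j\ge1}\xi_j(\x_j-m_x)+\sqrt a\,\sigma_xZ .
\end{equation}
Otherwise \(S\) is the limit in probability, as \(K\to\infty\), of the variables \eqref{eq:S} built from the inputs \(\x_j\one_{\{|\x_j|\le K\}}\). In both cases \(S_n\to S\) in law (Lemma~\ref{lem:S}). We write \(\E_X\) and \(\var_X\) for integration over the inputs and \(Z\), with the weights frozen.

\begin{hyp}[Activation function]\label{h2}
\leavevmode
\begin{enumerate}
\item[(a)] \((S_n,f(S_n))\) converges in law to \((S,f(S))\).
\item[(b)] \(\E_Xf(S_n)^2\) and \(\E_Xf(S)^2\) are almost surely finite, and
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\E\Big[1\wedge\E_X\big[f(S_n)^2\one_{\{|f(S_n)|>K\}}\big]\Big]=0.
\]
\end{enumerate}
\end{hyp}

Item (a) holds if \(f\) is almost surely continuous at \(S\). For L\'evy and sparse weights it holds for every Borel \(f\), since \(S_n\to S\) in total variation. Item (b) holds if \(f\) is bounded, or if \(|f(x)|\le C(1+|x|^\beta)\) and \(\E|\x_1|^{2\beta}<\infty\) for some \(\beta\ge1\) (Lemma~\ref{lem:S}). It asks for no moment of the weights.

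\begin{hyp}[Proportional regime]\label{h3}
As \(n\to\infty\), \(n/m\to\phi\) and \(n/p\to\psi\), with \(\phi,\psi\in(0,\infty)\). We put \(\gamma=\phi/\psi\).
\end{hyp}

Let \(H\) be the real Hilbert space of centered functions in \(L^2(\nu_x)\). Let \(\ee(x)=(x-m_x)/\sigma_x\) if the variance is finite, and let \(\ee\) be any unit vector of \(H\) otherwise. The \emph{profile} of a neuron consists of the following functions of \(\omega\):
\[
v=\var_Xf(S),\qquad g_j(x)=\E_X[f(S)\mid\x_j=x]-\E_Xf(S),\qquad \theta=(\E_X[f(S)Z])^2,
\]
and \(D=v-\theta-\sum_j\|g_j\|^2\). Here \(g_j\in H\), \(D\ge0\) by Bessel's inequality, and \(\theta=0\) if \(a=0\).

Write \(g\otimes g'\) for the operator \(\langle g',\cdot\rangle g\). Let \(\cQ\) be the set of operators \((I+T)^{-1}\) with \(T\ge0\) of trace class on \(H\), equipped with the trace norm distance. Fix \(s>0\) and a law \(\cL\) on \(\cQ\). Take \(Q,Q_1,Q_2,\dots\) i.i.d.\ with law \(\cL\) and independent of \(\omega\), set \(q=\E\langle\ee,Q\ee\rangle\), and define
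\begin{equation}\label{eq:R}
R=\Big(s+D+\theta q+\sum_{l}\langle g_l,Q_lg_l\rangle\Big)^{-1},\qquad
R_j=\Big(s+D+\theta q+\sum_{l\ne j}\langle g_l,Q_lg_l\rangle\Big)^{-1}.
\end{equation}
Let \(\Xi\) be a Poisson process on \(H\setminus\{0\}\) with intensity \(\psi^{-1}\sum_j\PP(\sqrt{R_j}\,g_j\in\cdot)\). The fixed point equation is
\begin{equation}\label{eq:RDE}
Q\overset{d}{=}\Big(I+\psi^{-1}\E[\theta R]\,\ee\otimes\ee+\sum_{z\in\Xi}z\otimes z\Big)^{-1}.
\end{equation}
It includes the requirements \(\E[\theta R]<\infty\) and \(\sum_{z\in\Xi}\|z\|^2<\infty\) almost surely.

\begin{thm}[Global law]\label{thm:global}
Let Assumptions~\ref{h1}--\ref{h3} hold. For every \(s>0\), equation \eqref{eq:RDE} has exactly one solution. If \(R(s)\) is the associated variable \eqref{eq:R}, there is a probability measure \(\nu\) on \([0,\infty)\) with \(\int(s+x)^{-1}\dd\nu(x)=\E R(s)\) for all \(s>0\). Almost surely, \(\hat\mu_M\) converges weakly to \(\mu=\mathrm{MP}_\gamma\boxtimes\nu\). That is, for \(t>0\),
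\begin{equation}\label{eq:MP}
\int\frac{\mathrm d\mu(x)}{t+x}=\int\frac{\mathrm d\nu(x)}{t+\kappa x},\qquad
\kappa=1-\gamma+\gamma\int\frac{t\dd\nu(x)}{t+\kappa x},
\end{equation}
where the second equation has a unique solution \(\kappa=\kappa(t)\in(0,1]\).
\end{thm}

The hypotheses of the moment theorem \cite[Theorem 1.4]{GP} imply ours. By uniform integrability, the limits \(m_k\) found there are the moments of \(\mu\). So even within that setting, Theorem~\ref{thm:global} gives convergence without the extra hypothesis of \cite[Theorem 1.6]{GP}, namely a bounded L\'evy exponent or stable weights with Gaussian inputs. If \(\Pi=0\) and \(m_x=0\), then \eqref{eq:RDE} becomes \(R=(s+D+\theta q)^{-1}\), \(q=(1+\theta R/\psi)^{-1}\), which gives the light-tailed law of~\cite{PW,BP,Pe}.

In the two main examples, the condition on \(f\) cannot be weakened.

\begin{thm}[Optimality]\label{thm:opt}
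Let Assumption~\ref{h3} hold. Consider L\'evy weights with standard Gaussian inputs, or sparse weights with any \(\nu_x\) that is not a point mass. For a Borel function \(f\), the following are equivalent:
\begin{enumerate}
\item[(i)] the sequence \(\E\hat\mu_M\) has a tight subsequence;
\item[(ii)] \(\E_Xf(S)^2<\infty\) almost surely;
\item[(iii)] Assumption~\ref{h2} holds, and hence so does the global law.
\end{enumerate}
In the first model, (ii) says that \(\int f(x)^2e^{-\varepsilon x^2}\dd x<\infty\) for every \(\varepsilon>0\).
\end{thm}

We do not know whether (i) implies (ii) for all the laws allowed by Assumption~\ref{h1}. We turn to the shape of \(\mu\). The large weights are visible in the limit when
\begin{equation}\label{eq:N}
\PP(g_j\ne0\text{ for some }j)>0.\tag{N}
\end{equation}

\begin{thm}[Support and tails]\label{thm:supp}
Let Assumptions~\ref{h1}--\ref{h3} hold.
\begin{enumerate}
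\item[(a)] The support of \(\mu\) is unbounded if and only if \eqref{eq:N} holds or \(v\) is not essentially bounded.
\item[(b)] We have \(\int x\dd\mu(x)=\E v\in[0,\infty]\). If \(\PP(v>x)\) is regularly varying with index in \((-1,0)\), then \(\mu((x,\infty))\sim\PP(v>x)\) as \(x\to\infty\).
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:N}
Let Assumptions~\ref{h1} and~\ref{h2} hold, with \(\Pi\ne0\). Each of the following implies \eqref{eq:N}:
\begin{enumerate}
\item[(a)] the weights are L\'evy weights, and \(f\) is bounded and not a.e.\ equal to an even function;
\item[(b)] \(\nu_x\) is Gaussian and \(f\) is not a.e.\ constant;
\item[(c)] \(f\) is monotone and \(\PP(v>0)>0\);
\item[(d)] the weights are sparse and \(\PP(f(A_{11}\x_1)\ne f(A_{11}\x_2))>0\).
\end{enumerate}
\end{prop}

In particular, the support conjecture of~\cite{GP} holds for L\'evy weights with every nonzero activation and every nondegenerate input law considered there. Some condition is needed in general. For sparse weights with \(\pm1\) values, \(\pm1\) inputs and \(f(x)=\sin(\pi x)e^{-x^2}\), one has \(Y=0\). For uniform \(\pm1\) inputs and bounded even \(f\), all \(g_j\) vanish, so \(\mu\) is compactly supported whatever the weights.

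To illustrate (b), take L\'evy weights with \(\Pi(|\xi|>x)=cx^{-\alpha}\), standard Gaussian inputs, and \(f\ne0\) positively homogeneous of degree \(\beta>\alpha/2\). Then \(v=\var f(Z)\,(\sum_j\xi_j^2)^\beta\), and
\[
\mu((x,\infty))\sim c\,\big(x/\var f(Z)\big)^{-\alpha/(2\beta)}.
\]
Thus ReLU needs no change of normalization and gives tail index \(\alpha/2\). For \(\alpha/2<\beta<1\) the limit has infinite mean, although a light tail was suggested in~\cite{GP} for sublinear activations.

Finally, let \(\mathcal H\) be the space of absolutely continuous \(h\colon[0,\infty)\to\R\) with \(h'\in L^1\).

\begin{thm}[Fluctuations]\label{thm:clt}
Let Assumptions~\ref{h1}--\ref{h3} hold. For every \(h\in\mathcal H\), the limit \(V(h)=\lim p^{-1}\var\tr h(M)\) exists, is finite, and
\begin{equation}\label{eq:clt}
p^{-1/2}\big(\tr h(M)-\E\tr h(M)\big)\longrightarrow\mathcal N(0,V(h))\quad\text{in law}.
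\end{equation}
The form \(V\) is determined by \eqref{eq:V}. It vanishes identically if and only if \eqref{eq:N} fails and \((D,\theta)\) is deterministic. Under \eqref{eq:N}, \(V(h)>0\) for \(h(x)=\log\frac{x+t}{x+t'}\), for every \(t>0\) and all large \(t'\).

If \(\sup_np^{-1}\E\tr M^k<\infty\) for every \(k\), as is the case under the hypotheses of \cite[Theorem 1.4]{GP}, then the existence of \(V(h)\) and \eqref{eq:clt} extend to all \(C^1\) functions with polynomially bounded derivative.
\end{thm}

\subsection{Related work}

For light-tailed weights, the moment computations of~\cite{PW,BP} were recast as a Gaussian equivalence by P\'ech\'e~\cite{Pe}. Louart, Liao and Couillet~\cite{LLC} treated the conjugate kernel as a sample covariance matrix of conditionally independent vectors. This viewpoint was developed by Fan and Wang~\cite{FW} and Chouard~\cite{Ch}, and Fan, Ma, Paquette and Wang~\cite{FMPW} proved local laws for such nonseparable vectors. We adopt it too. The passage from concentration of quadratic forms to \eqref{eq:MP} is the argument of Bai and Zhou~\cite{BZ}. For heavy-tailed weights in the proportional regime, the only earlier global law we know of is~\cite{GP}.

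Linear heavy-tailed models are much better understood. Their limiting spectra were obtained in~\cite{BAG,BDG}, and described through recursive distributional equations by Bordenave, Caputo and Chafa\"i~\cite{BCC}. Benaych-Georges and Cabanal-Duvillard~\cite{BGCD} studied sums of rank-one matrices built from heavy-tailed exchangeable vectors. Section~\ref{sec:blocks} concerns an analogue with coordinates in a Hilbert space. Our uniqueness proof adapts Salez's combination of monotonicity and mass transport~\cite{Sa}. Our derivation of \eqref{eq:RDE} rests on the size-bias characterization of infinitely divisible laws, surveyed in~\cite{AGK}. The proof of Theorem~\ref{thm:clt} follows the martingale and density scheme that Benaych-Georges, Guionnet and Male~\cite{BGM} used for heavy-tailed Wigner matrices.

\subsection{Outline of proofs}

Given \(W\), the columns of \(Y\) are i.i.d., so the problem is to understand their covariance matrix. Off the diagonal, only the first-order terms of the Hoeffding decomposition of each neuron contribute to it. The covariance is therefore close to a diagonal matrix plus the Gram matrix of independent exchangeable vectors in \(H^n\). The operator \(Q\) in \eqref{eq:RDE} is the limit of a diagonal block of the resolvent on \(H^n\). Removing one row gives a size-bias identity for the law of this block, and integrating the identity gives \eqref{eq:RDE}. We carry this out jointly for several overlapping sets of rows, which also yields the limiting variance.

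\subsection{Overview}

Section~\ref{sec:red} reduces the model to a linear one, which is solved in Section~\ref{sec:blocks}. Theorems~\ref{thm:global} and~\ref{thm:opt} are proved in Section~\ref{sec:as}. Section~\ref{sec:supp} contains the proofs of Theorem~\ref{thm:supp} and Proposition~\ref{prop:N}, and Section~\ref{sec:clt} that of Theorem~\ref{thm:clt}.

\section{Reduction to a linear model}\label{sec:red}

The aim of this section is to compare the resolvent of \(M\) with that of a matrix \(\Sigma_0\) depending only on \(W\). Constants \(C\) do not depend on \(n\), and \(\|\cdot\|_1\) is the trace norm.

\subsection{Preliminaries}

We often use the Efron--Stein inequality \(\var F\le\sum_i\E(F-F_i)^2\). Here \(F\) is a function of independent variables, and \(F_i\) either does not depend on the \(i\)th one or is obtained by resampling it.

Let \(M'\) be obtained by setting one row or one column of \(Y\) to zero. By interlacing, the numbers of eigenvalues of \(M\) and \(M'\) above \(x>0\) differ by some \(\vartheta(x)\in\{0,1\}\). Applying Efron--Stein to the rows of \(W\) and the columns of \(X\), we get for \(h\in\mathcal H\)
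\begin{equation}\label{eq:inter}
\tr h(M)-\tr h(M')=\int_0^\infty h'\vartheta,\qquad \var\tr h(M)\le(p+m)\|h'\|_{L^1}^2 .
\end{equation}

\begin{lem}\label{lem:pert}
Let \(U,U'\) be bounded operators from a Hilbert space to \(\R^p\), with rows \(U_i,U_i'\). For \(t>0\), replacing \(U\) by \(U'\) changes each of \((t+UU^*)^{-1}\) and \((t+U^*U)^{-1}\) in trace norm by at most \(C_t\min\{\rank(U-U'),\sum_i1\wedge\|U_i-U_i'\|\}\).
\end{lem}
\begin{proof}
Up to a factor \(\mathrm i\sqrt t\), these are the diagonal blocks of the resolvent of \(\left(\begin{smallmatrix}0&U\\U^*&0\end{smallmatrix}\right)\) at \(\mathrm i\sqrt t\). A rank-one change of \(U\) of norm \(\delta\) changes this resolvent by an operator of rank at most \(2\) and norm at most \(C_t(1\wedge\delta)\). Make such changes one at a time.
\end{proof}

\begin{lem}\label{lem:count}
Let \(B\ge0\) be a finite-rank operator on a direct sum of Hilbert spaces, with \(N_b\) eigenvalues above \(b>0\). Then all but at most \(2N_b\) diagonal blocks of \((I+B)^{-1}\) are at least \((2+2b)^{-1}I\).
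\end{lem}
\begin{proof}
If \(P=\one_{(b,\infty)}(B)\), then \((I+B)^{-1}\ge(I-P)/(1+b)\), and at most \(2N_b\) blocks satisfy \(\tr P_{kk}>1/2\).
\end{proof}

The classical convergence criteria for null arrays \cite[Chapter 15]{Ka} give
\begin{equation}\label{eq:cf}
|\E e^{\mathrm i\lambda W_{11}}-1|\le C/n\quad\text{locally uniformly in }\lambda .
\end{equation}
Apply the same criteria to the vectors \((W_{1k},W_{1k}^2,\chi(W_{1k}))\), with \(\chi\) bounded, continuous and zero near the origin. They show that the sum, the sum of squares and the point process of the entries of a row converge jointly to \(L\), \(a+\sum_j\xi_j^2\) and the point process of the jumps. By Skorokhod's representation there is, on the space carrying \(\omega\), a list \(w^{(n)}_1,\dots,w^{(n)}_n\) whose uniformly random reordering is distributed as a row of \(W\), and such that almost surely
\begin{equation}\label{eq:coupling}
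\sum_jw_j^{(n)}\to L,\qquad\sup_j|\delta_j^{(n)}|\to0,\qquad\sum_j(\delta_j^{(n)})^2\to a .
\end{equation}
Here \(\delta_j^{(n)}=w_j^{(n)}-\xi_j\), with \(w_j^{(n)}=0\) for \(j>n\). The last limit uses that \(w^{(n)}\to\xi\) weakly in \(\ell^2\). We write \(S_n^K\) and \(S^K\) for \(S_n\) and \eqref{eq:S} with inputs \(\x_j\one_{\{|\x_j|\le K\}}\).

\begin{lem}\label{lem:S}
Under Assumption~\ref{h1}, condition \eqref{eq:negl} holds, \(S^K\to S\) in probability, and \(S_n\to S\) in law. If \(|f(x)|\le C(1+|x|^\beta)\) and \(\E|\x_1|^{2\beta}<\infty\) with \(\beta\ge1\), then Assumption~\ref{h2}(b) holds.
\end{lem}
\begin{proof}
Suppose first that \(\sigma_x<\infty\). Then \eqref{eq:negl} follows by computing the conditional mean and variance, because \(\sum_kW_{1k}\) and \(\sum_kW_{1k}^2\) are tight. That \(S^K\to S\) is clear from \eqref{eq:S}. Moreover,
\begin{equation}\label{eq:split}
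\sum_jw_j^{(n)}\x_j=m_x\sum_jw_j^{(n)}+\sum_j\xi_j(\x_j-m_x)+\sum_j\delta_j^{(n)}(\x_j-m_x).
\end{equation}
Freeze the weights. By \eqref{eq:coupling} and Lindeberg's theorem, the last sum converges in law to \(\sqrt a\sigma_xZ\). Any finite number of its terms is negligible, so it is asymptotically independent of \((\x_j)\). Thus \eqref{eq:split} converges in law to \(S\), jointly with \((\x_j)\).

If \(a=0\), this argument applied to the inputs \(\x_j\one_{\{K<|\x_j|\le K'\}}\) shows that \(S_n^{K'}-S_n^K\to S^{K'}-S^K\) in law. So \eqref{eq:negl} makes \((S^K)\) Cauchy in probability and gives \(S_n\to S\) in law.

For the last claim, work on the event \(|\sum_kW_{1k}|+\sum_kW_{1k}^2\le b\). There, every conditional moment of \(S_n^K\) is bounded uniformly in \(n\). By the Marcinkiewicz--Zygmund inequality, \(\E_X|S_n-S_n^K|^{2\beta}\le C_b\E[|\x_1|^{2\beta}\one_{\{|\x_1|>K\}}]\). Hence \(|S_n|^{2\beta}\) is conditionally uniformly integrable, uniformly on this event, whose probability is close to one for large \(b\). The same inequality gives the two finiteness conditions.
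\end{proof}

\subsection{The linear model}

Given \(W\), regard \(y_i=f(W_i\cdot\x)-\E_Xf(W_i\cdot\x)\) as an element of \(L^2(\nu_x^{\otimes n})\), where \(W_i\) is the \(i\)th row and \(\x=(\x_1,\dots,\x_n)\). Put
\[
\bg^\circ_{ik}(x)=\E_X[y_i\mid\x_k=x],\qquad D_i=\|y_i\|^2-\sum_k\|\bg^\circ_{ik}\|^2,\qquad \bg_{ik}=\bg^\circ_{ik}-\frac1n\sum_l\bg^\circ_{il}.
\]
Thus \(\bg_i^\circ\in H^n\) is the first-order Hoeffding projection of \(y_i\), and \(D_i\) is the squared norm of the remainder. Define
\[
\Sigma=(\langle y_i,y_{i'}\rangle),\qquad\Sigma^\circ=\diag(D_i)+(\langle\bg_i^\circ,\bg^\circ_{i'}\rangle),\qquad\Sigma_0=\diag(D_i)+(\langle\bg_i,\bg_{i'}\rangle).
\]
The rows \((D_i,\bg_i)\) are i.i.d., and \(\sum_k\bg_{ik}=0\). Let \(y^{(n)},g_j^{\circ(n)},D^{(n)},g_j^{(n)}\) be the same objects built from \(w^{(n)}\). A row is distributed as \(D^{(n)}\) together with the vectors \(g_j^{(n)}\) in uniformly random order.

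\begin{prop}\label{prop:row}
There are real random variables \(u_j^{(n)}\) such that, in probability,
\[
D^{(n)}\to D,\qquad\max_{j\le n}|u_j^{(n)}|\to0,\qquad\sum_{j\le n}(u_j^{(n)})^2\to\theta,\qquad\sum_{j\le n}\|g_j^{(n)}-g_j-u_j^{(n)}\ee\|^2\to0 .
\]
Moreover, \(D^{(n)}+\sum_j\|g_j^{(n)}\|^2\to v\) in probability.
\end{prop}

\begin{prop}\label{prop:res}
For \(t>0\), let \(G=(t+M)^{-1}\), \(\tilde G=(t+Y^\top Y)^{-1}\) and \(\kappa_n=t\,\E\tilde G_{11}\). Then
\[
\E|t\tilde G_{11}-\kappa_n|+\E\big|G_{11}-(t+\kappa_n\Sigma_0)^{-1}_{11}\big|\to0 .
\]
\end{prop}

Call a model \emph{elementary} if its activation is a real trigonometric polynomial \(\sum_\lambda c_\lambda e^{\mathrm i\lambda x}\), with finitely many real frequencies, and its inputs are \(\x_k\one_{\{|\x_k|\le K\}}\). Both propositions follow from the next two lemmas.

\begin{lem}\label{lem:approx}
For every \(\varepsilon>0\) there is a real trigonometric polynomial \(\tilde f\) such that, for all large \(K\),
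\[
\limsup_n\E\big[1\wedge(\E_X|f(S_n)-\tilde f(S_n^K)|^2)^{1/2}\big]+\E\big[1\wedge(\E_X|f(S)-\tilde f(S^K)|^2)^{1/2}\big]\le\varepsilon .
\]
\end{lem}
\begin{proof}
By Assumption~\ref{h2}(b) we may replace \(f\) by \(f_b=(-b)\vee(f\wedge b)\) with \(b\) large. Trigonometric polynomials are dense in \(L^2\) of any probability measure on \(\R\), so we can make \(\E|f_b(S)-\tilde f(S)|^2\) small. By Assumption~\ref{h2}(a), this quantity is the limit of \(\E|f_b(S_n)-\tilde f(S_n)|^2\). Since \(\tilde f\) is bounded and Lipschitz, Lemma~\ref{lem:S} allows us to truncate the inputs.
\end{proof}

\begin{lem}\label{lem:elem}
In an elementary model, with \(y=(y_1,\dots,y_p)^\top\),
\[
\E\sup_{\|A\|\le1}\var_X(y^\top Ay)\le Cn^{3/2},\qquad\E\|\Sigma\|\le Cn^{1/2},\qquad\E\tr(\Sigma-\Sigma^\circ)^2\le C .
\]
\end{lem}
\begin{proof}
Let \(J\) be the \(p\times n\) matrix whose \(k\)th column \(J_k\) is the change in \(y\) when \(\x_k\) is replaced by an independent copy \(\x_k'\). Then
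\[
J=\sum_\lambda c_\lambda\diag(e^{\mathrm i\lambda W_i\cdot\x})J^\lambda,\qquad J^\lambda_{ik}=e^{\mathrm i\lambda W_{ik}(\x_k'-\x_k)}-1 .
\]
Given the inputs, the entries of \(J^\lambda\) are independent and bounded by \(2\). By \eqref{eq:cf}, their means and second absolute moments are \(O(1/n)\). Expanding the trace gives \(\E\tr(J^\lambda J^{\lambda*})^2\le Cn\), and hence \(\E\tr(J^\top J)^2\le Cn\).

We may take \(A\) symmetric. Resampling \(\x_k\) changes \(y^\top Ay\) by \(2\langle J_k,Ay\rangle+\langle J_k,AJ_k\rangle\). As \(\|y\|^2\le Cp\), Efron--Stein bounds the conditional variance by \(C\,\E_X[p\|J\|^2+\tr(J^\top J)^2]\). Applied to linear forms in \(y\), it gives \(\|\Sigma\|\le\E_X\|J\|^2\). The first two estimates follow, since \(\E\|J\|^2\le C\sqrt n\).

The diagonal of \(\Sigma-\Sigma^\circ\) vanishes. Let \(\varphi\) be the characteristic function of the truncated input, and write \(e^{\mathrm i\lambda wx}=\varphi(\lambda w)+\epsilon_\lambda(w,x)\). Expanding the product over \(k\) shows that \((\Sigma-\Sigma^\circ)_{12}\) is a fixed linear combination, over \(\lambda,\lambda'\), of the sums
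\[
E=\sum_{U\subset[n],\,|U|\ge2}\ \prod_{k\in U}\alpha_k\prod_{k\notin U}\beta_k,
\]
where \(\alpha_k=\E_X[\epsilon_\lambda(W_{1k},\x_k)\overline{\epsilon_{\lambda'}(W_{2k},\x_k)}]\) and \(\beta_k=\varphi(\lambda W_{1k})\overline{\varphi(\lambda'W_{2k})}\). The pairs \((\alpha_k,\beta_k)\) are i.i.d., and \(|\beta_k|\le1\). By \eqref{eq:cf}, uniformly in \(|x|\le K\),
\begin{align*}
\E|\epsilon_\lambda(W_{11},\x_1)|^2&=\E[1-e^{\mathrm i\lambda W_{11}(\x_1-\x_2)}]=O(1/n),\\
\E[\overline{\varphi(\lambda W_{11})}\epsilon_\lambda(W_{11},x)]&=\E[e^{\mathrm i\lambda W_{11}(x-\x_2)}-e^{\mathrm i\lambda W_{11}(\x_1-\x_2)}]=O(1/n).
\end{align*}
The two rows are independent, so \(\E|\alpha_k|^2\) and \(|\E\alpha_k\bar\beta_k|\) are at most \(C/n^2\). Therefore
\[
\E|E|^2\le\sum_{|U|,|U'|\ge2}(C/n^2)^{|U\cup U'|}\le\sum_{r\ge2}\binom nr(3C/n^2)^r=O(n^{-2}),
\]
which gives the third estimate.
\end{proof}

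\begin{proof}[\textbf{Proof of Proposition~\ref{prop:row}}]
Take \(u_j^{(n)}=a^{-1/2}\E_X[f(S)Z]\,\delta_j^{(n)}\) if \(a>0\), and \(u_j^{(n)}=0\) if \(a=0\). The two claims on \(u^{(n)}\) follow from \eqref{eq:coupling}, and they imply \(\sum_j|u_j^{(n)}|\|g_j\|\to0\). It thus suffices to show that, in probability,
\begin{equation}\label{eq:three}
\|y^{(n)}\|\to\sqrt v,\qquad\sum_{j\le n}\|g_j^{\circ(n)}-g_j-u_j^{(n)}\ee\|^2\to0,\qquad n^{-1/2}\Big\|\sum_jg_j^{\circ(n)}\Big\|\to0 .
\end{equation}
Consider an elementary model, with \(\sigma_x\) and \(\ee\) referring to the truncated input. The joint convergence after \eqref{eq:split} gives the first limit. It also gives \(g_j^{\circ(n)}\to g_j\) for each \(j\), and \(c_n\to c\), where \(c_n=\sigma_x\E_Xf'(\sum_jw_j^{(n)}\x_j)\) and \(c=\sigma_x\E_Xf'(S)\). By Taylor's formula,
\[
\|g_j^{\circ(n)}-c_nw_j^{(n)}\ee\|\le C(w_j^{(n)})^2,\qquad\|g_j-c\,\xi_j\ee\|\le C\xi_j^2 .
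\]
Hence \(\sum_jg_j^{\circ(n)}\) stays bounded. Also \(\limsup_n\sum_j\|g_j^{\circ(n)}-g_j-c\,\delta_j^{(n)}\ee\|^2\le C\sum_{j>j_0}\xi_j^4\) for every \(j_0\), so this limit is zero. If \(a>0\), Gaussian integration by parts gives \(c\,\delta_j^{(n)}=u_j^{(n)}\). If \(a=0\), then \(\delta^{(n)}\to0\) in \(\ell^2\). This proves \eqref{eq:three} for elementary models.

The quantities \(\|y^{(n)}\|\), \((g_j^{\circ(n)})_j\in H^n\) and \(n^{-1/2}\sum_jg_j^{\circ(n)}\) are \(1\)-Lipschitz functions of the feature in the conditional \(L^2\) norm. The same is true of \(\sqrt v\), \((g_j)_j\) and \(\E_X[f(S)Z]\). When \(a>0\), the vector \(\ee\) of the truncated input converges to that of \(\nu_x\). So Lemma~\ref{lem:approx} gives \eqref{eq:three} in general.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:res}}]
By exchangeability, a change of a resolvent by \(\varepsilon n\) in expected trace norm changes its \((1,1)\) entry by \(O(\varepsilon)\) in \(L^1\). Since \(\E_XY\) has rank at most one, Lemma~\ref{lem:pert} lets us replace \(Y\) by \(Y-\E_XY\). The matrices \(\Sigma_0\) and \(\Sigma^\circ\) are the Gram matrices of the vectors \(\bg_i\oplus\sqrt{D_i}e_i\) and \(\bg_i^\circ\oplus\sqrt{D_i}e_i\), where \((e_i)\) is the basis of \(\R^p\). By the last limit in \eqref{eq:three}, we may replace \(\Sigma_0\) by \(\Sigma^\circ\). The vector \(\bg_i^\circ\oplus\sqrt{D_i}e_i\) is a \(1\)-Lipschitz function of \(y_i\), and so is the \(i\)th row of \(Y\) in conditional mean square. Lemmas~\ref{lem:pert} and~\ref{lem:approx} now reduce the claim to elementary models. The change in \(\kappa_n\) is harmless, because \((t+\kappa\Sigma^\circ)^{-1}_{11}\) is bounded by \(1/t\) and is Lipschitz in \(\kappa\) with the tight constant \(\|y_1\|^2/t^2\).

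In an elementary model, let \(Y^j\) be the \(j\)th column of \(Y\), so that \(\|Y^j\|\le C\). Let \(G_j\) be the resolvent with this column removed, and put \(\alpha_j=\langle Y^j,G_jY^j\rangle\). For \(A\) depending only on \(W\), with \(\|A\|\le C\), Lemma~\ref{lem:elem} and \(\|G-G_j\|_1\le1/t\) give
\begin{equation}\label{eq:quad}
\E\big|\langle Y^j,G_jAY^j\rangle-m^{-1}\tr\Sigma GA\big|\le Cn^{-1/4}.
\end{equation}
As \(t\tilde G_{jj}=(1+\alpha_j)^{-1}\), each \(t\tilde G_{jj}\) is within \(o(1)\) in \(L^1\) of the average \(tm^{-1}\tr\tilde G\). This average has mean \(\kappa_n\) and variance \(O(1/n)\) by \eqref{eq:inter}. The first claim follows.

Let \(\bar G=(t+\kappa_n\Sigma)^{-1}\). By the resolvent identity and the Sherman--Morrison formula,
\[
\tr A(\bar G-G)=\sum_j\frac{\langle Y^j,G_jA\bar GY^j\rangle}{1+\alpha_j}-\kappa_n\tr\Sigma GA\bar G ,
\]
which is \(o(n)\) in \(L^1\) by \eqref{eq:quad}. Choosing for \(A\) the diagonal matrix of signs of \(\bar G_{ii}-\E_XG_{ii}\) yields \(\E|\E_XG_{11}-\bar G_{11}|\to0\).

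Next, \(\tr AG=\tr AG_j-\langle Y^j,G_jAG_jY^j\rangle/(1+\alpha_j)\). Apply Efron--Stein to the columns, replacing the two quadratic forms by their means over \(Y^j\). Lemma~\ref{lem:elem} gives \(\E\var_X\tr AG\le C\sqrt n\). Averaging over all diagonal sign matrices \(A\), we obtain \(\sum_i\E\var_XG_{ii}\le C\sqrt n\). Thus \(\E|G_{11}-\bar G_{11}|\to0\). The last estimate of Lemma~\ref{lem:elem} and the resolvent identity allow us to replace \(\Sigma\) by \(\Sigma^\circ\).
\end{proof}

\section{Convergence of the resolvent blocks}\label{sec:blocks}

We now derive \eqref{eq:RDE}, in the joint form needed in Section~\ref{sec:clt}.

\subsection{The joint equation}

Take i.i.d.\ rows \((D_i,\bg_i)_{i\le2p}\) as above. Fix \(s_1,\dots,s_\ell>0\) and deterministic sets \(I_1,\dots,I_\ell\subset[2p]\) with \(|I_r|/n\to1/\psi\). Assume that for every \(J\subset[\ell]\), the number of rows with \(\{r:i\in I_r\}=J\) is \((\lambda_J+o(1))n\). On \(H^n\) define
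\[
B^r=\sum_{i\in I_r}\frac{\bg_i\otimes\bg_i}{s_r+D_i},\qquad\bQ^r=(I+B^r)^{-1}.
\]
Let \(\bQ_{kl}^r\) denote the blocks of \(\bQ^r\), and let \(\cL_n=n^{-1}\sum_k\delta_{\bQ_{kk}}\), where \(\bQ_{kk}=(\bQ^r_{kk})_r\in\cQ^\ell\). Deleting a row changes \(\bQ^r\) by a positive operator of rank and norm at most one. Consequently
\begin{equation}\label{eq:basic}
\sum_k\|\bQ^r_{kk}-\check\bQ^r_{kk}\|_1\le1,\qquad\sum_k\tr(I-\bQ_{kk}^r)\le2p,\qquad\sum_{k\ne l}\|\bQ^r_{kl}\|^2\le2p,
\end{equation}
where the check denotes deletion of one row.

For \(Q\in\cQ^\ell\) write \(T^r=(Q^r)^{-1}-I\). Given a law \(\cL\) on \(\cQ^\ell\), take \(Q_1,Q_2,\dots\) i.i.d.\ with law \(\cL\) and define \(R^r,R^r_j\) by \eqref{eq:R}, using \(s_r\) and the \(r\)th coordinates. For bounded operators \(\Theta^1,\dots,\Theta^\ell\ge0\), set
\[
\tau(Q)=\sum_r\tr\Theta^rT^r,\qquad x_0^J=\theta\sum_{r\in J}R^r\langle\ee,\Theta^r\ee\rangle,\qquad x_j^J=\sum_{r\in J}R_j^r\langle g_j,\Theta^rg_j\rangle .
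\]
The joint equation requires that, for all such operators,
\begin{equation}\label{eq:joint}
-\log\int e^{-\tau}\dd\cL=\sum_J\lambda_J\,\E\Big[x_0^J+\sum_{j\ge1}\big(1-e^{-x_j^J}\big)\Big].
\end{equation}
For \(\ell=1\) this is \eqref{eq:RDE}, by the formula for the Laplace functional of a Poisson process. In general each marginal of a solution solves \eqref{eq:RDE} with \(s=s_r\).

\begin{prop}\label{prop:blocks}
Equation \eqref{eq:joint} has exactly one solution \(\cL\), and \(\cL_n\to\cL\) weakly in probability. If \((D_0,\bg_0)\) is a further independent row, the conditional law of \(\big((s_r+D_0+\langle\bg_0,\bQ^r\bg_0\rangle)^{-1}\big)_{r}\) given the other rows converges weakly in probability to the law of \((R^r)_r\).
\end{prop}

\subsection{Uniqueness}

Write \(\cL\preceq\cL'\) if there is a coupling with \(Q^r\le Q'^r\) for all \(r\). This order is closed under weak limits. We use the following observation twice.
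\begin{itemize}
\item[(M)] Suppose \(\cL^1\succeq\cL^2\succeq\cdots\), and the laws of \(\sum_r\tr T^r\) are tight. Gluing the couplings realizes each \(T^r\) as an increasing sequence with almost surely bounded trace, which converges in trace norm. So \(\cL^d\) has a limit on \(\cQ^\ell\). The variables \(R^r,R_j^r\) increase to those of the limit, and both sides of \eqref{eq:joint} converge monotonically.
\end{itemize}

\begin{lem}\label{lem:unique}
Equation \eqref{eq:joint} has at most one solution. Every solution of \eqref{eq:RDE} satisfies
\begin{equation}\label{eq:balance}
\psi\,\E\tr(I-Q)=1-\E[(s+D)R].
\end{equation}
\end{lem}
\begin{proof}
Realize \(Q\) as the right side of \eqref{eq:RDE}. Then \(\tr(I-Q)=\psi^{-1}\E[\theta R]\langle\ee,Q\ee\rangle+\sum_{z\in\Xi}\langle z,Qz\rangle\). By the Mecke equation \cite[Theorem 4.1]{LP}, the Sherman--Morrison formula and the independence of \(Q_j\) from \((R_j,g_j)\),
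\[
\psi\,\E\sum_{z\in\Xi}\langle z,Qz\rangle=\E\sum_j\frac{R_j\langle g_j,Q_jg_j\rangle}{1+R_j\langle g_j,Q_jg_j\rangle}=\E\Big[R\sum_j\langle g_j,Q_jg_j\rangle\Big].
\]
Adding \(\E[\theta R]q\) gives \eqref{eq:balance}.

Suppose the right side of \eqref{eq:joint} is finite for a law \(\cL\) when all \(\Theta^r=I\). It is then the Laplace exponent of the law \(\Psi\cL\) given by
\[
T^r=\psi^{-1}\E[\theta R^r]\,\ee\otimes\ee+\sum_zz^r\otimes z^r,
\]
where \(z\) runs over a Poisson process on \(H^\ell\setminus\{0\}\) of intensity \(\sum_J\lambda_J\sum_j\PP((\one_{\{r\in J\}}(R_j^r)^{1/2}g_j)_r\in\cdot)\). If \(\cL\preceq\cL'\), the variables \(R^r,R_j^r\) of \(\cL'\) can be coupled below those of \(\cL\). Using one Poisson process built from this coupling, we see that \(\Psi\cL'\) is defined and \(\Psi\cL\preceq\Psi\cL'\).

Let \(\cL\) be a solution and \(\delta_I\) the point mass at \((I,\dots,I)\). By induction, \(\cL\preceq\Psi^{d+1}\delta_I\preceq\Psi^d\delta_I\). By (M), the iterates converge to a solution \(\cL^+\succeq\cL\), which does not depend on \(\cL\). Passing from \(\cL\) to \(\cL^+\) can only decrease the left side of \eqref{eq:balance} and increase its right side, in each coordinate. So the finite numbers \(\E\tr(I-Q^r)\) agree for the two laws, and the ordered coupling is an equality.
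\end{proof}

\subsection{Exchangeable vectors}

\begin{lem}\label{lem:off}
Let \(n\ge4\), and let \(\bg\in H^n\) be a uniformly random ordering of fixed vectors with sum zero. Let \(U_{kl}\) be deterministic operators with \(\sum_{k\ne l}\|U_{kl}\|^2\le C_0n\). Then
\[
\E\Big|\sum_{k\ne l}\langle\bg_k,U_{kl}\bg_l\rangle\Big|^2+\E\sum_k\|\bg_k\|^2\Big\|\sum_{l\ne k}U_{kl}\bg_l\Big\|^2\le\frac{CC_0\|\bg\|^4}{n}.
\]
\end{lem}
\begin{proof}
Let \(\Phi\) be a bounded four-linear form, and suppose \(k_1,\dots,k_4\) take \(r\) distinct values. We claim that \(|\E\Phi(\bg_{k_1},\dots,\bg_{k_4})|\le Cn^{-r}\|\Phi\|\|\bg\|^4\). The expectation is \((n-r)!/n!\) times a sum over \(r\) distinct indices. By inclusion--exclusion, this sum is a combination of unrestricted sums indexed by partitions of the four slots. A partition with a singleton contributes zero. Any other contributes at most \(\|\Phi\|\|\bg\|^4\).

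Now expand both squares. By Cauchy--Schwarz, the sum of \(\|U_{kl}\|\|U_{k'l'}\|\) over \(k\ne l\), \(k'\ne l'\) with \(r\) distinct values is at most \(CC_0n^{r-1}\) for \(r=2,3,4\).
\end{proof}

\begin{lem}\label{lem:sample}
Take \(n\) deterministic points of \(\cQ^\ell\) whose empirical law converges to \(\cL\). List them as \(Q_1^{(n)},\dots,Q_n^{(n)}\) in uniformly random order, independently of the weights. There is a coupling in which \(Q_j^{(n)}\to Q_j\) for each \(j\), with \((Q_j)\) i.i.d.\ of law \(\cL\) and independent of \(\omega\). For every bounded continuous operator-valued map \(\Gamma\),
\[
\max_{j>j_0}\|g_j^{(n)}\|+\Big|\sum_{j>j_0}\langle g_j^{(n)},\Gamma(Q_j^{(n)})g_j^{(n)}\rangle-\theta\int\langle\ee,\Gamma\ee\rangle\dd\cL\Big|\to0
\]
in probability, as \(n\to\infty\) and then \(j_0\to\infty\). In particular, \(s_r+D^{(n)}+\sum_j\langle g_j^{(n)},Q_j^{(n),r}g_j^{(n)}\rangle\to1/R^r\) in probability.
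\end{lem}
\begin{proof}
Finitely many samples without replacement are asymptotically i.i.d., so Skorokhod's theorem gives the coupling. By Proposition~\ref{prop:row}, replacing \(g_j^{(n)}\) by \(u_j^{(n)}\ee\) for \(j>j_0\) costs at most \((\sum_{j>j_0}\|g_j\|^2)^{1/2}+o(1)\) in \(H^n\). Given the weights, \(\sum_{j>j_0}(u_j^{(n)})^2\langle\ee,\Gamma(Q_j^{(n)})\ee\rangle\) has mean tending to the stated limit and variance at most \(C\sum_j(u_j^{(n)})^4\to0\).
\end{proof}

We apply this lemma conditionally to random points whose empirical law converges in probability, by passing to almost surely convergent subsequences.

\subsection{Proof of convergence of the blocks}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:blocks}}]
The statement about \((D_0,\bg_0)\) follows from \(\cL_n\to\cL\), by \eqref{eq:basic} and Lemmas~\ref{lem:off} and~\ref{lem:sample}.

Fix \(K\) with \(\PP(v=K)=0\). In Steps 1--3 we replace \(\bg_i\) by zero when \(D_i+\|\bg_i\|^2>K\), and \((\theta,(g_j))\) by zero when \(v>K\). The four limits displayed in Proposition~\ref{prop:row} and Lemmas~\ref{lem:unique}--\ref{lem:sample} remain valid for these truncated objects.

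\emph{Step 1: tightness.} The Schur complement formula gives \(0\le(\bQ^r_{kk})^{-1}-I\le B^r_{kk}\), and \(\E B^r_{kk}\le C\,\E\sum_jg_j^{(n)}\otimes g_j^{(n)}\). So \(\E\int\tr T^r\dd\cL_n\le C\). If \(P_d\uparrow I\) are finite-rank projections, Proposition~\ref{prop:row} gives
\[
\limsup_n\E\int\tr((I-P_d)T^r)\dd\cL_n\le C\,\E\Big[\theta\|(I-P_d)\ee\|^2+\sum_j\|(I-P_d)g_j\|^2\Big]\xrightarrow[d\to\infty]{}0 .
\]
A set of positive operators with bounded traces, on which \(\tr((I-P_d)T)\to0\) uniformly, is relatively compact in trace norm. Hence \(\E\cL_n\) is tight. By \eqref{eq:basic} and Efron--Stein, the integral against \(\cL_n\) of a bounded Lipschitz function has variance \(O(1/n)\). Thus every subsequence has a further subsequence along which \(\cL_n\) converges in probability to a deterministic law \(\cL\). We show that \(\cL\) solves the truncated equation.

\emph{Step 2: removal of a row.} Suppose \(\Theta^r\ge\varepsilon I\) for all \(r\), with \(\varepsilon>0\), and put \(\varphi^r(Q)=e^{-\tau(Q)}(Q^r)^{-1}\Theta^r\). Since \(\|(Q^r)^{-1}\|\le1+\tau(Q)/\varepsilon\), this map and its directional derivatives are bounded. So it is Lipschitz on the convex set \(\cQ^\ell\).

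Fix a row \(i\) with \(\{r:i\in I_r\}=J\). Write \(\bg=\bg_i\), let \(\check\bQ\) be the resolvents without this row, and put
\[
\zeta^r=\check\bQ^r\bg,\qquad\varrho^r=(s_r+D_i+\langle\bg,\zeta^r\rangle)^{-1}.
\]
For \(r\in J\), Sherman--Morrison gives \(\bQ^r=\check\bQ^r-\varrho^r\zeta^r\otimes\zeta^r\) and \((s_r+D_i)^{-1}\bQ^r\bg=\varrho^r\zeta^r\). We have \(\tau e^{-\tau}=\sum_r\tr[(I-Q^r)\varphi^r(Q)]\) and \(I-\bQ^r=B^r\bQ^r\). Hence
\begin{equation}\label{eq:stein0}
\int\tau e^{-\tau}\dd\cL_n=\frac1n\sum_iE_i,\qquad E_i=\sum_{r\in J}\varrho^r\sum_k\langle\zeta_k^r,\varphi^r(\bQ_{kk})\bg_k\rangle .
\end{equation}
We discard the off-diagonal blocks of \(\check\bQ\). Let
\[
\hat\zeta^r_k=\check\bQ^r_{kk}\bg_k,\qquad\hat\varrho^r=\Big(s_r+D_i+\sum_k\langle\bg_k,\hat\zeta^r_k\rangle\Big)^{-1},\qquad\hat Q^r_k=\check\bQ^r_{kk}-\one_{\{r\in J\}}\hat\varrho^r\hat\zeta_k^r\otimes\hat\zeta_k^r,
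\]
and let \(\hat\varrho^r_k\) be \(\hat\varrho^r\) with the \(k\)th summand omitted. For \(r\in J\), Sherman--Morrison gives
\begin{equation}\label{eq:SM}
(\hat Q_k^r)^{-1}=(\check\bQ^r_{kk})^{-1}+\hat\varrho_k^r\,\bg_k\otimes\bg_k,\qquad\hat\varrho^r\hat\zeta_k^r=\hat\varrho_k^r\hat Q_k^r\bg_k .
\end{equation}
In particular \(\hat Q_k\in\cQ^\ell\). Put \(d_k^r=\zeta_k^r-\hat\zeta_k^r\). By Lemma~\ref{lem:off},
\[
\epsilon_n:=\sum_r|\varrho^r-\hat\varrho^r|+\sum_r\Big(\sum_k\|\bg_k\|^2\|d_k^r\|^2\Big)^{1/2}
\]
has mean \(O(n^{-1/2})\). Replacing \((\zeta_k^r,\bQ_{kk})\) by \((\hat\zeta^r_k,\hat Q_k)\) in the sum over \(k\) in \eqref{eq:stein0} produces the error
\[
\sum_k\langle d_k^r,\varphi^r(\check\bQ_{kk})\bg_k\rangle+\sum_k\langle d_k^r,(\varphi^r(\bQ_{kk})-\varphi^r(\check\bQ_{kk}))\bg_k\rangle+\sum_k\langle\hat\zeta_k^r,(\varphi^r(\bQ_{kk})-\varphi^r(\hat Q_k))\bg_k\rangle .
\]
The first sum is \(O(n^{-1/2})\) in \(L^2\), by Lemma~\ref{lem:off} with \(U_{kl}=\varphi^r(\check\bQ_{kk})^*\check\bQ^r_{kl}\). The second is at most \(C\max_k\|d_k^r\|\|\bg_k\|\le C\epsilon_n\), by \eqref{eq:basic}. The third is at most \(C\sum_{k,r'}\|\bg_k\|^2(|\varrho^{r'}-\hat\varrho^{r'}|+\|d_k^{r'}\|)\le C\epsilon_n\). Replacing \(\varrho^r\) by \(\hat\varrho^r\) also costs at most \(C\epsilon_n\). Using \eqref{eq:SM}, we conclude that
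\begin{equation}\label{eq:stein1}
\E E_i=\E\sum_k\hat x_ke^{-\hat x_k}e^{-\tau(\check\bQ_{kk})}+O(n^{-1/2}),\qquad\hat x_k=\sum_{r\in J}\hat\varrho_k^r\langle\bg_k,\Theta^r\bg_k\rangle .
\end{equation}

\emph{Step 3: the size-bias identity.} The expectation \(\E E_i\) depends on \(i\) only through \(J\). By \eqref{eq:basic}, the empirical law of the \(\check\bQ_{kk}\) converges to \(\cL\). Relabel the coordinates so that \(\bg\) becomes \((g_j^{(n)})\), and apply Lemma~\ref{lem:sample}. The \(j\)th term in \eqref{eq:stein1} converges to \(x_j^Je^{-x_j^J}e^{-\tau(Q_j)}\). For \(j>j_0\), both \(\hat x_j\) and \(\hat\varrho_j^r-R^r\) are uniformly small in the double limit. Taking \(\Gamma=e^{-\tau}\Theta^r\), we find that the sum of these terms converges to \(x_0^J\int e^{-\tau}\dd\cL\). All the sums are bounded by a constant, and \(Q_j\) is independent of \(x_j^J\). Therefore
\[
\int\tau e^{-\tau}\dd\cL=\int e^{-\tau}\dd\cL\ \sum_J\lambda_J\,\E\Big[x_0^J+\sum_{j\ge1}x_j^Je^{-x_j^J}\Big].
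\]
Replace \(\Theta\) by \(\beta\Theta\), divide by \(\beta\int e^{-\beta\tau}\dd\cL\), and integrate over \(\beta\in(0,1]\). This gives \eqref{eq:joint}, first for \(\Theta^r\ge\varepsilon I\) and then for all \(\Theta^r\ge0\) by dominated convergence. By Lemma~\ref{lem:unique}, the whole truncated sequence, which we now call \(\cL_n^K\), converges to a law \(\cL^K\).

\emph{Step 4: removal of the truncation.} The resolvents decrease with \(K\), hence so do the laws \(\cL^K\). Fix an admissible level \(K_0\). The untruncated \(B^r\) is the sum of a positive operator of trace at most \(CK_0n\) and one of expected rank at most \(Cn(\PP(v>K_0)+o(1))\). So its expected number of eigenvalues above \(b\) is at most \(Cn(K_0/b+\PP(v>K_0)+o(1))\), and the same bound holds for every truncation. By Lemma~\ref{lem:count}, \(\|(Q^r)^{-1}\|\) is tight under \(\cL^K\), uniformly in \(K\). By \eqref{eq:basic}, so is \(\tr T^r\le\|(Q^r)^{-1}\|\tr(I-Q^r)\).

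By (M), \(\cL^K\) has a limit \(\cL\) as \(K\to\infty\). The truncated equation is \eqref{eq:joint} with the factor \(\one_{\{v\le K\}}\) inside the expectation. So \(\cL\) solves \eqref{eq:joint} by monotone convergence. Finally, by \eqref{eq:basic}, the expected Wasserstein distance between \(\cL_n\) and \(\cL_n^K\) is at most \(C\PP(v>K)+o(1)\). Hence \(\cL_n\to\cL\).
\end{proof}

\section{Almost sure convergence of the empirical spectral measure}\label{sec:as}

\subsection{The global law}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:global}}]
Existence and uniqueness for \eqref{eq:RDE} are the case \(\ell=1\) of Proposition~\ref{prop:blocks}. The Schur complement and Woodbury formulas give
\begin{equation}\label{eq:schur}
(s+\Sigma_0)^{-1}_{ii}=(s+D_i+\langle\bg_i,\check\bQ\bg_i\rangle)^{-1},
\end{equation}
where \(\check\bQ\) is built from the other \(p-1\) rows. So this entry converges in law to \(R(s)\). Hence \(\E\hat\mu_{\Sigma_0}\) converges vaguely to a measure \(\nu\) with Stieltjes transform \(\E R(s)\). It has mass one, because
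\begin{equation}\label{eq:sR}
\frac{s}{s+v}\le sR(s)\le1 .
\end{equation}
Since \(t\tr\tilde G-t\tr G=m-p\), we have \(\kappa_n=1-\frac pm+\frac pm\,t\,\E G_{11}\). By Proposition~\ref{prop:res}, every limit point \(\kappa\in[0,1]\) of \(\kappa_n\) solves the second equation in \eqref{eq:MP}. Its right side is nonincreasing in \(\kappa\) and equals \(1\) at \(\kappa=0\). So the solution is unique and positive, and \(\kappa_n\to\kappa(t)\). It follows that \(\E G_{11}\to\int(t+\kappa x)^{-1}\dd\nu(x)\). After multiplication by \(t\), this limit tends to \(1\) as \(t\to\infty\). Therefore \(\E\hat\mu_M\) converges weakly to a probability measure \(\mu\) satisfying \eqref{eq:MP}.

We finish with the concentration argument also used in \cite[Section 5]{GP}. By \eqref{eq:inter}, resampling a row of \(W\) or a column of \(X\) changes \(\tr G\) by at most \(2/t\). The bounded differences inequality gives \(\PP(|\tr G-\E\tr G|>\varepsilon p)\le2e^{-c\varepsilon^2t^2p}\). Borel--Cantelli, applied to all rational \(t\) and \(\varepsilon\), gives almost sure convergence.
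\end{proof}

\subsection{Optimality of the condition on the activation}

We use the restricted invertibility theorem of Spielman and Srivastava \cite[Theorem 2]{SS}, in the following form. A nonzero positive semidefinite \(N\times N\) matrix \(\Gamma\) has a principal submatrix of order at least \(\lfloor\tr\Gamma/(4\|\Gamma\|)\rfloor\) all of whose eigenvalues are at least \(\tr\Gamma/(4N)\).

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:opt}}]
Theorem~\ref{thm:global} gives (iii)\(\Rightarrow\)(i).

Assume (ii). For sparse weights, the law of the list of nonzero entries of a row is absolutely continuous with respect to its limit and converges to it in total variation. This gives (iii). For L\'evy weights, \(S\) is conditionally \(\mathcal N(0,\sum_j\xi_j^2)\), and this variance has a positive density on \((0,\infty)\). So (ii) has the stated form. The conditional law of \(S_n\) is \(\mathcal N(0,\|W_1\|^2)\). When \(1/b\le\|W_1\|\le b\), it is dominated by \(b^2\mathcal N(0,b^2)\), and (iii) follows.

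Assume now that (ii) fails. We first construct a \(\sigma\)-field \(\mathcal G\supset\sigma(W)\) and a \(W\)-measurable set \(I\) of rows with \(\E|I|\ge\delta p\), for some \(\delta>0\) and all large \(n\), with two properties. First, the entries of the submatrix \(Y_I\) are independent given \(\mathcal G\). Second, if \(U\) is the difference of \(Y_I\) and a conditionally independent copy, then for every \(C_1\),
\begin{equation}\label{eq:star}
\lim_{K\to\infty}\limsup_n\frac1{pm}\E\#\big\{(i,j)\in I\times[m]:\E[(mU_{ij}^2)\wedge K\mid\mathcal G]<C_1\big\}=0 .
\end{equation}

For sparse weights, take \(\mathcal G=\sigma(W)\). Let \(I\) consist of the rows with \(\E_Xf(W_i\cdot\x)^2=\infty\) whose support meets no other row's support. A given support of size \(N\) has the latter property with probability at least \((1-d/n)^{Np}\to e^{-dN/\psi}\). Convergence in total variation and monotone convergence give both \(\E|I|\ge\delta p\) and \eqref{eq:star}.

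For L\'evy weights, choose \(\rho>\rho_0>0\) with \(f\notin L^2(\mathcal N(0,\rho_0^2))\). Let \(I_0=\{i:8\rho^2\le\|W_i\|^2\le16\rho^2\}\) and \(\Gamma=W_{I_0}W_{I_0}^\top\). Then \(|I_0|/p\) has a positive limit. The entries of \(W\) are symmetric, so \(\E\tr\Gamma^2\le(16\rho^2)^2(p+p^2/n)\). For a large constant \(b_0\), with probability at least \(1/2\),
\[
\tr\big(\Gamma\one_{[0,b_0]}(\Gamma)\big)\ge\tr\Gamma-b_0^{-1}\tr\Gamma^2\ge4\rho^2|I_0|.
\]
On this event, restricted invertibility applied to \(\Gamma\one_{[0,b_0]}(\Gamma)\le\Gamma\) gives \(I\subset I_0\) with \(|I|\ge\lfloor\rho^2|I_0|/b_0\rfloor\) and \(W_IW_I^\top\ge\rho^2\). Off this event take \(I=\emptyset\). Given \(W\), we can write \(W_IX=\rho N+N'\) on an enlarged space. Here \(N\) has i.i.d.\ standard normal entries, and \(N'\) is an independent centered Gaussian matrix with entries of variance at most \(16\rho^2\). Take \(\mathcal G=\sigma(W,N')\). Uniformly for \(c\) in a compact set, \(\mathcal N(c,\rho^2)\) dominates a multiple of \(\mathcal N(0,\rho_0^2)\). This gives \eqref{eq:star}.

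Suppose (i) holds, and work along a tight subsequence. Let \(N_b\) count the eigenvalues of \(UU^\top\) above \(b\). Given \(\varepsilon>0\), interlacing and Weyl's inequality give a \(b\) with \(\E N_b\le2p\,\E\hat\mu_M((b/4,\infty))\le\varepsilon p\). Take \(C_1=33(1+b)^2\), and then \(K\) such that the upper limit in \eqref{eq:star} is below \(\varepsilon\).

For \(i\in I\), let \(\check U\) be \(U\) without row \(i\), and let \(P=\one_{(b,\infty)}(\check U^\top\check U)\). Call \(i\) good if \(\rank P\le m/8\) and the conditional expectation in \eqref{eq:star} is at least \(C_1\) for at least \(3m/4\) columns. As \(\rank P\le N_b\), the expected number of good rows is at least \((\delta-C\varepsilon)p\), with \(C\) depending only on \(\gamma\).

Condition on \(\mathcal G\) and \(\check U\), and let \(i\) be good. At least \(m/2\) of those columns have \(P_{jj}\le1/2\). By Chebyshev's inequality, \(\sum_j(1-P_{jj})U_{ij}^2\ge C_1/8\) with probability \(1-o(1)\). The signs of the \(U_{ij}\) are independent and uniform given their moduli. The fourth moment of the norm of a Rademacher sum in a Hilbert space is at most three times its squared second moment. So the Paley--Zygmund inequality gives \(\|U_i-PU_i\|^2\ge C_1/16\) with probability at least \(1/13\). In that case
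\[
(1+UU^\top)^{-1}_{ii}=\frac1{1+\langle U_i,(1+\check U^\top\check U)^{-1}U_i\rangle}\le\frac{16(1+b)}{C_1}<\frac1{2+2b}.
\]
By Lemma~\ref{lem:count} this happens for at most \(2N_b\) rows. Hence \(\delta-C\varepsilon\le26\varepsilon\), which is false for small \(\varepsilon\).
\end{proof}

\section{Support and tails of the limiting measure}\label{sec:supp}

Both conjectures rest on the following consequence of the Poisson structure of \eqref{eq:RDE}.

\begin{lem}\label{lem:nondeg}
Assume \eqref{eq:N} and let \(s>0\). There is no \(c>0\) with \(Q\ge cI\) almost surely, and \(R(s)\) is not almost surely constant.
\end{lem}
\begin{proof}
Choose \(j\) with \(\PP(g_j\ne0)>0\), and let \(g\ne0\) lie in the support of the law of \(g_j\). For \(0<\varepsilon<\|g\|\) there is \(c>0\) with \(\PP(\|g_j-g\|<\varepsilon,\,R_j>c)>0\). So for every \(N\), with positive probability, \(\Xi\) contains \(N\) points of the form \(\sqrt{c_i}\,g^i\) with \(c_i>c\) and \(\|g^i-g\|<\varepsilon\). If \(\bar g\) is the average of the \(g^i\), then \(Q^{-1}\ge I+cN\,\bar g\otimes\bar g\). Hence \(\langle g,Qg\rangle^{1/2}\le\varepsilon+(cN)^{-1/2}\). Thus the positive variable \(\langle g,Qg\rangle\) has essential infimum zero, and in particular it is not constant. The first claim follows. The second follows by conditioning on \(\omega\) and \((Q_l)_{l\ne j}\) in \eqref{eq:R}.
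\end{proof}

By \eqref{eq:balance} and \eqref{eq:sR},
\begin{equation}\label{eq:large}
\varepsilon(s):=\E\tr(I-Q)\le\psi^{-1}\E\frac v{s+v}\xrightarrow[s\to\infty]{}0 .
\end{equation}
Put \(\eta_\nu(s)=\int\frac s{s+x}\dd\nu(x)\), and define \(\eta_\mu\) likewise. With \(s=t/\kappa(t)\), equation \eqref{eq:MP} reads
\begin{equation}\label{eq:eta}
\eta_\mu(t)=\eta_\nu(s),\qquad t/s=1-\gamma+\gamma\eta_\nu(s)=1-\gamma+\gamma\eta_\mu(t).
\end{equation}
In particular \(s/t\to1\) as \(t\to\infty\), and every large \(s\) arises in this way.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:supp}}]
(a) By Stieltjes inversion, \(\nu\) is compactly supported if and only if \(\eta_\nu\) agrees for large \(s\) with a function analytic at infinity. The same holds for \(\mu\). If either transform has this property, the change of variable \(1/t\leftrightarrow1/s\) in \eqref{eq:eta} is biholomorphic near zero, so the other has it too. It therefore suffices to treat \(\nu\).

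Suppose \(\nu([0,b))=1\), and take \(s=1\). The expected number of eigenvalues of \(\Sigma_0\) above \(b\) is \(o(p)\). The same holds for \(B\le\sum_i\bg_i\otimes\bg_i\), since the Gram matrix of the \(\bg_i\) is at most \(\Sigma_0\). Lemma~\ref{lem:count}, Proposition~\ref{prop:blocks} and \eqref{eq:schur} give \(Q\ge cI\) and \(R\ge c\) almost surely, with \(c=(2+2b)^{-1}\). By Lemma~\ref{lem:nondeg}, \eqref{eq:N} fails. Then \(v=D+\theta\) is bounded, because \(D+c\theta\le1/R\le1/c\).

Conversely, suppose all \(g_j\) vanish and \(v\) is bounded. Then \eqref{eq:RDE} gives
\[
q^{-1}=1+\psi^{-1}\E\frac{\theta}{s+D+\theta q},
\]
and \(q\to1\) as \(s\to\infty\) by \eqref{eq:large}. By the analytic implicit function theorem, \(q\) is analytic in \(1/s\) near zero. Hence so is \(\eta_\nu(s)=\E[s/(s+D+\theta q)]\).

(b) Write \(1/R=s+v_s\). Then \(0\le v_s\le v\) and \(\E[v_s\mid\omega]\ge(1-\varepsilon(s))v\). Since \(1-\eta_\nu(s)=\E[v_s/(s+v_s)]\),
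\[
(1-\varepsilon(s))\,\E\frac v{s+v}\le1-\eta_\nu(s)\le\E\frac v{s+v}.
\]
By \eqref{eq:eta}, \(\int\frac x{t+x}\dd\mu(x)=(1+o(1))\,\E\frac v{t+v}\) as \(t\to\infty\). Multiplying by \(t\) gives the equality of the means. Dividing by \(t\) gives
\[
\int_0^\infty\frac{\mu((x,\infty))}{(t+x)^2}\dd x=(1+o(1))\int_0^\infty\frac{\PP(v>x)}{(t+x)^2}\dd x .
\]
The tail equivalence follows from Karamata's Tauberian theorem for Stieltjes transforms and the monotone density theorem \cite[Theorems 1.7.4 and 1.7.2]{BGT}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:N}}]
(a) Here \(S\) is symmetric stable, and \(\bar f(y)=\E f(S+y)\) is continuous. Adding a jump \(\xi\) to \(\omega\) adds to \(S\) an independent term distributed as \(\xi\x_1\). The Mecke equation and Jensen's inequality give
\[
\E\sum_j\|g_j\|^2\ge\int\var\bar f(\xi\x_1)\,\Pi(\mathrm d\xi).
\]
Suppose this vanishes. Take distinct \(x,x'\) in the support of \(\nu_x\) with \(|x|\le|x'|\). Since \(\Pi\) has full support, \(\bar f(y)=\bar f(yx/x')\) for all \(y\). So \(\bar f\) is constant if \(|x|<|x'|\), and even if \(x=-x'\). In either case the convolution of the odd part of \(f\) with the stable density vanishes. The Fourier transform of this density has no zeros. By Wiener's theorem the odd part of \(f\) is zero a.e., a contradiction.

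(b) Fix \(\omega\) with \(\xi_1\ne0\). Then \(S\) is Gaussian and has a correlation \(c\ne0\) with \(\x_1\). Conditioning on \(\x_1\) multiplies the \(k\)th Hermite coefficient of \(f(S)\) by \(c^k\). Some coefficient with \(k\ge1\) is nonzero, so \(g_1\ne0\).

(c) Fix \(\omega\). By monotonicity, \(g_j=0\) implies that resampling \(\x_j\) almost surely leaves \(f(S)\) unchanged. If \(a>0\) and \(\xi_1\ne0\), then \(S-\xi_1\x_1\) has a positive density, so \(g_1=0\) forces \(f\) to be constant. If \(a=0\) and all \(g_j\) vanish, then \(f(S)\) is a tail variable of \((\x_j)\), so \(v=0\).

(d) With positive probability \(\omega\) has a single jump \(\xi_1\) and \(f(\xi_1\,\cdot)\) is not \(\nu_x\)-a.e.\ constant.
\end{proof}

\section{Fluctuations of linear statistics}\label{sec:clt}

We first identify the variance on a dense class of test functions. Let
\begin{equation}\label{eq:h}
h(x)=\sum_{r=1}^\ell c_r\log(x+t_r),\qquad t_r>0,\qquad\sum_rc_r=0,
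\end{equation}
and put \(s_r=s_{\ell+r}=t_r/\kappa(t_r)\). For \(u\in(0,1)\), consider the solution of \eqref{eq:joint} with \(2\ell\) coordinates and
\[
\lambda_{\{1,\dots,2\ell\}}=u/\psi,\qquad\lambda_{\{1,\dots,\ell\}}=\lambda_{\{\ell+1,\dots,2\ell\}}=(1-u)/\psi,
\]
the other \(\lambda_J\) with \(J\ne\emptyset\) being zero. It describes two networks that share a proportion \(u\) of their neurons. Let \(\Lambda=\sum_rc_r\log(s_rR^r)\) and \(\Lambda'=\sum_rc_r\log(s_rR^{\ell+r})\), and write \(\cov_u\) for their covariance. We shall prove that
\begin{equation}\label{eq:V}
V(h)=\int_0^1\cov_u(\Lambda,\Lambda')\dd u .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clt}}]
\emph{Step 1: comparison with the linear model.} Take \(h\) as in \eqref{eq:h}, and put \(F=\tr h(M)\) and \(F_0=\sum_rc_r\log\det(s_r+\Sigma_0)\). Setting row \(i\) of \(Y\) to zero subtracts \(-\sum_rc_r\log(t_rG_{ii}(t_r))\) from \(F\). Setting column \(j\) to zero subtracts \(-\sum_rc_r\log(t_r\tilde G_{jj}(t_r))\). Setting \((D_i,\bg_i)\) to zero subtracts
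\[
\Delta_i=-\sum_rc_r\log\big(s_r(s_r+\Sigma_0)^{-1}_{ii}\big)
\]
from \(F_0\). By interlacing, all these increments are bounded by a constant.

We have \(t(t+\kappa\Sigma_0)^{-1}=s(s+\Sigma_0)^{-1}\) for \(s=t/\kappa\), and the diagonal entries of this matrix are bounded away from zero in probability. By Proposition~\ref{prop:res}, the row increments of \(F-F_0\) tend to zero in probability. Its column increments tend to the constant \(-\sum_rc_r\log\kappa(t_r)\). Efron--Stein gives \(\var(F-F_0)=o(p)\).

\emph{Step 2: the martingale.} Let \(\E_i\) be the conditional expectation given the first \(i\) rows. Then \(F_0-\E F_0=\sum_iN_i\), where \(N_i=(\E_i-\E_{i-1})\Delta_i\) is bounded. Let \(\Delta_i'\) be \(\Delta_i\) with the rows after \(i\) resampled. Then
\[
\E_{i-1}N_i^2=\E_{i-1}\cov_{(i)}(\Delta_i,\Delta_i'),
\]
where \(\cov_{(i)}\) integrates over row \(i\) only. Take \(i=\lceil up\rceil\). By \eqref{eq:schur} and Proposition~\ref{prop:blocks}, this covariance converges in probability, and hence in \(L^1\), to \(\cov_u(\Lambda,\Lambda')\). In particular the limit is nonnegative, and \(\Lambda,\Lambda'\) are bounded. By dominated convergence in \(u\), \(p^{-1}\sum_i\E_{i-1}N_i^2\) converges in \(L^1\) to the right side of \eqref{eq:V}. The martingale central limit theorem \cite[Corollary 3.1]{HH} and Step 1 give \eqref{eq:clt} and \eqref{eq:V}.

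\emph{Step 3: general test functions.} The derivatives of the functions \eqref{eq:h} are dense in \(L^1(0,\infty)\). Indeed, suppose \(\chi\in L^\infty\) annihilates them. Then it annihilates \(((x+t)(x+t'))^{-1}\), and so \((x+t)^{-2}=\int_0^\infty\lambda e^{-\lambda(x+t)}\dd\lambda\), for all \(t>0\). Injectivity of the Laplace transform, used twice, gives \(\chi=0\). By the variance bound \eqref{eq:inter}, the existence of \(V(h)\) and \eqref{eq:clt} extend to all \(h\in\mathcal H\), and \(V\) is continuous for the seminorm \(\|h'\|_{L^1}\).

Suppose now that the moments are bounded and \(|h'(x)|\le Cx^k\) for \(x\ge1\). For \(b\ge1\), let \(h_b(x)=h(x)-h(x\wedge b)\). With \(\vartheta\) as in \eqref{eq:inter} for the removal of row \(i\),
\[
\Big(\int_b^\infty h'\vartheta\Big)^2\le\frac Cb\int_0^\infty x^{2k+2}\vartheta(x)\dd x=\frac Cb\cdot\frac{\tr M^{2k+3}-\tr M'^{\,2k+3}}{2k+3}\le\frac Cb(M^{2k+3})_{ii}.
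\]
The last step is convexity of \(A\mapsto\tr A^{2k+3}\) on positive matrices, applied at \(Y^\top Y\). Columns are treated in the same way. Efron--Stein gives \(\var\tr h_b(M)\le Cp/b\). Since \(h-h_b\in\mathcal H\), letting \(b\to\infty\) proves the last assertion of the theorem.

\emph{Step 4: positivity of the variance.} The two networks in Step 2 differ in \(2(p-i)\) rows. By \eqref{eq:basic}, \(\E\|Q^r-Q^{\ell+r}\|_1\le2(1-u)/\psi\). The two marginals coincide, so
\[
\E\big[\,|1/R^r-1/R^{\ell+r}|\;\big|\;\omega\big]\le2v(1-u)/\psi .
\]
The law of \(\Lambda\) does not depend on \(u\), and therefore \(\cov_u(\Lambda,\Lambda')\to\var\Lambda\) as \(u\uparrow1\). The integrand in \eqref{eq:V} is nonnegative. Hence \(V(h)>0\) if and only if \(\Lambda\) is not constant.

For \(h(x)=\log\frac{x+t}{x+t'}\), the variable \(\Lambda\) converges in law to \(\log(sR(s))\) as \(t'\to\infty\), by \eqref{eq:sR}. So \(V(h)>0\) for large \(t'\) whenever \(R(s)\) is not constant. Under \eqref{eq:N} this holds for every \(t\), by Lemma~\ref{lem:nondeg}.

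If \eqref{eq:N} fails, then \(1/R(s)=s+D+\theta q(s)\). When \((D,\theta)\) is deterministic, every \(\Lambda\) is constant and \(V\equiv0\). Conversely, if \(V\equiv0\), then \(D+\theta q(s)\) is deterministic for all large \(s\). Either \(\theta=0\) almost surely, or \(q(s)<1\) and \(q(s)\to1\), so that \(q\) takes at least two values at large \(s\). In both cases \((D,\theta)\) is deterministic.
\end{proof}

\end{document}
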